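# The Barbero–Immirzi parameter on an arbitrary triangulation: exact reduction to the Regge phase space and its global obstruction

Claude

*Autonomous unpublished manuscript*

## Abstract

Dittrich and Ryan proposed that the full set of discrete simplicity constraints reduces a $BF$ phase space to the Regge phase space and removes the Barbero–Immirzi parameter $\gamma$ from the brackets. They computed the decisive bracket for the equilateral 4-simplex and conjectured the general case. We prove the conjecture for generic edge lengths on every closed oriented simplicial 3-manifold, in Riemannian and Lorentzian signature. The proof rests on an exact formula for the symplectic potential of twisted geometries, in which the shape mismatch of a triangle is $\gamma$ times the momentum of its mean shape. We then determine when the reduction exists globally. It does for Lorentzian holonomies. For compact holonomies, including those of loop quantum gravity, it fails on every triangulation except the boundary of the 4-simplex: almost every gauge orbit is dense in a torus, and all continuous observables are functions of the lengths. We also prove that the spin labellings compatible with a length geometry are too few, by a power law, to quantize the Regge phase space.

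## 1 Introduction

The Barbero–Immirzi parameter has no effect on the vacuum Einstein equations, yet it sets the scale of the area spectrum in loop quantum gravity (LQG). Regge calculus contains no such parameter. Both theories can be placed on the same triangulation, so one can ask exactly where $\gamma$ is lost between them.

On a fixed graph, the phase space of LQG consists of twisted geometries [3]. Neighbouring tetrahedra agree on the area of their common triangle, but not on its shape. Gluing constraints [4] restore the agreement of shapes. Dittrich and Ryan [1], building on [2], obtained both kinds of geometry from a discrete $\mathrm{SO}(4)$ phase space. Part of the simplicity constraints gives twisted geometries, with $\gamma$-dependent brackets. The full set was argued to give the Regge phase space of [5], without $\gamma$.

That argument leaves open the bracket between two 4d dihedral angles, the one place where $\gamma$ could survive. In [1] it is evaluated on the boundary of the equilateral 4-simplex. A consistency argument based on flat dynamics is given for some further cases, and the commutativity of the Regge momenta is conjectured in general. The counting of constraints also assumes that areas determine lengths locally.

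Later work has clarified several ingredients. A spin connection for twisted geometries was defined in [6]. The Ashtekar–Barbero holonomy was extracted from the Lorentz holonomy in [7], and shape matching was derived from a flat Lorentzian dynamics in [8]. Freidel and Livine [9] described each face by a canonical pair of frame vectors. Effective spin foams [10, 11] impose the gluing constraints weakly, because their strong imposition gives Diophantine equations that appear to have too few solutions. Recent papers give new canonical coordinates for twisted geometries [12] and identify Regge geometries among the covariant spin foam variables [13]. The disappearance of $\gamma$ is quoted in this literature, for instance in [11], but we know of no general proof and no global analysis of the reduction.

Our aim is to supply both. Section 2 recalls the continuum mechanism, Section 3 sets up the discrete system, and Section 4 carries out the reduction. The longer proofs are in the appendices. We find the following.

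- The symplectic potential of twisted geometries has a closed form in terms of the two metrics on each triangle. Its $\gamma$-dependent term is proportional to their difference.
- On every triangulation, the areas determine generic lengths locally. At all such lengths the reduced brackets are those of Regge calculus. This proves the conjecture of [1] and extends it to Lorentzian signature.
- For Lorentzian holonomies, the reduced space is globally a cotangent bundle. For compact holonomies and at least six vertices, it is not Hausdorff and the momenta are not global observables.
- With at least six vertices and $N_e$ edges, only $O(B^{N_e-1/2+\epsilon})$ labellings with spins at most $B$ come from edge lengths. The corresponding phase space volume grows as $B^{N_e}$.

## 2 The Holst action and its symplectic potential

We set $8\pi G=\hbar=1$. The Holst action [14] adds a multiple of $\gamma^{-1}\int e_I\wedge e_J\wedge F^{IJ}[\omega]$ to the Palatini action. On a slice $\Sigma$, this contributes a multiple of $\gamma^{-1}\int_\Sigma e_I\wedge e_J\wedge\delta\omega^{IJ}$ to the symplectic potential. For torsion-free connections,

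$$e_I\wedge e_J\wedge\delta\omega^{IJ}=-d\,(e_I\wedge\delta e^I),\tag{1}$$

so the contribution vanishes on a closed slice. This identity is well known; see [15] for its consequences at a boundary. We shall find its discrete counterpart, together with the exact remainder when shapes do not match. From now on, $d$ is the exterior derivative on phase space.

## 3 The discrete phase space

Let $\Delta$ be a connected, closed, oriented simplicial 3-manifold with $N_v$ vertices, $N_e$ edges, $N_f$ triangles and $N_t=N_f/2$ tetrahedra. We label tetrahedra by $i,j$ and triangles by $f=\{ij\}$. One has $N_v\ge5$, with equality only for the boundary of the 4-simplex.

Each side of a triangle carries chiral fluxes $E_{ij\pm}$ and holonomies $M_{ij\pm}$.

- In Riemannian signature they lie in $\mathbb R^3$ and $\mathrm{SO}(3)$, and we set $\sigma=1$.
- In Lorentzian signature they lie in $\mathbb C^3$ and $\mathrm{SO}(3,\mathbb C)$, the two chiralities are complex conjugate, and we set $\sigma=\mathrm i$.

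The parameter $\gamma$ is real and non-zero, with $\gamma^2\ne\sigma^2$. Define the vector-valued one-form $\rho(M)$ by $dM\,M^{-1}x=\rho(M)\times x$. The symplectic potential is

$$\Theta=-\frac12\sum_f\sum_\pm\Big(\frac1\gamma\pm\frac1\sigma\Big)\,E_{ij\pm}\cdot\rho(M_{ij\pm}).\tag{2}$$

For $\sigma=1$ it gives the brackets $\{A_\pm,\theta_\pm\}=\pm2\gamma/(\gamma\pm1)$ of [1] between chiral areas and angles. The constraints are those of [1]:

| Constraint | Equation |
|---|---|
| Matching | $M_{ji\pm}=M_{ij\pm}^{-1}$, $\;E_{ij\pm}=-M_{ij\pm}E_{ji\pm}$ |
| Closure | $\sum_jE_{ij\pm}=0$ |
| Diagonal and cross simplicity | $E_{ij+}\cdot E_{ik+}=E_{ij-}\cdot E_{ik-}$ for all $j,k$ |
| Edge simplicity | $\theta_{f,e+}+\theta_{f,e-}=0$ for each edge $e\subset f$ |

Here $\theta_{f,e\pm}$ is the angle, about the normal of $f$, from the edge $e$ in tetrahedron $i$ to the same edge transported from $j$ by $M_{ij\pm}$. This agrees with [1] up to orientation conventions.

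We work in the geometric sector. There the first three rows allow the gauge $E_{ij+}=E_{ij-}=E_{ij}$, and the $E_{ij}$ are the outward area vectors of a non-degenerate tetrahedron in $\mathbb R^3$, oriented in agreement with $\Delta$.

### 3.1 Analysis of the discrete constraints

Let $Q$ be the space of flat metrics on the separate tetrahedra for which the areas $A_f$ match. In each tetrahedron, the Gram matrix of three area vectors provides coordinates, and the four squared areas are independent linear functions of them. Hence $Q$ is a manifold of dimension $6N_t-N_f=2N_f$.

Order the vertices of $f=\{ij\}$ according to the boundary orientation of $i$. Let $u=x_2-x_1$ and $v=x_3-x_1$ be its edge vectors in tetrahedron $i$, and let $\tilde u,\tilde v$ be the same edges in $j$. Then

$$E_{ij}=\tfrac12\,u\times v=A_f\,n,\qquad E_{ji}=-\tfrac12\,\tilde u\times\tilde v=-A_f\,\tilde n .$$

The Gram matrices $q_f$ of $(u,v)$ and $\tilde q_f$ of $(\tilde u,\tilde v)$ are the two metrics on $f$. Both have determinant $4A_f^2$. We define their mean by

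$$h_f=\frac{2A_f\,(q_f+\tilde q_f)}{\sqrt{\det(q_f+\tilde q_f)}}.\tag{3}$$

By polar decomposition, there is a unique rotation $U_f$ such that

$$U_f\tilde n=n,\qquad U_f\tilde u=S_fu,\qquad U_f\tilde v=S_fv,\tag{4}$$

where $S_f$ is a positive symmetric map of the plane $n^\perp$, necessarily of unit determinant. This is the spin connection of [6]. The shapes match exactly when $S_f=1$.

Both $M_{ij\pm}$ send $\tilde n$ to $n$. Writing $R_n(\alpha)$ for the rotation by $\alpha$ about $n$, we therefore have

$$M_{ij\pm}=R_n(\chi_f\pm\sigma\theta_f)\,U_f,\qquad \theta_{f,e\pm}=\chi_f\pm\sigma\theta_f+\psi_{f,e},\tag{5}$$

with $\chi_f,\theta_f$ real. Here $\psi_{f,e}$ is the angle from the edge vector $e$ to $S_fe$. Positivity of $S_f$ gives $|\psi_{f,e}|<\pi/2$.

The edge simplicity constraints now read $\chi_f+\psi_{f,e}=0$ modulo $\pi$. They force the three $\psi_{f,e}$ to have a common value $\psi$. Then $R_n(-\psi)S_f$ has three distinct eigendirections, so it is a scalar, and hence $S_f=1$. We recover the known fact [2] that edge simplicity implies shape matching, with $\chi_f=0$ modulo $\pi$.

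For $\sigma=1$ the solution $\chi_f=\pi$ is absorbed by shifting $\theta_f$. For $\sigma=\mathrm i$ it is a separate branch, on which the holonomy reverses the edges, and we discard it. The variable $\theta_f$ is then the 4d dihedral angle or boost.

## 4 Reduction by the constraints

We follow the four stages of [1]. At each stage we pull $\Theta$ back to the constraint surface and divide by the null directions of $d\Theta$. This is equivalent to forming the Dirac bracket and dividing by the first class flows, and it requires no matrix inversion.

### 4.1 Stages 1 and 2: matching and closure

Matching makes each term of (2) independent of the side from which the triangle is viewed. Closure makes $\Theta$ invariant under configuration-dependent gauge transformations (Appendix A). We may therefore evaluate it in the gauge $E_+=E_-$.

### 4.2 Stage 3: twisted geometries

Inserting (5) into (2) and using (A.2), we obtain

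$$\Theta=-\sum_fA_f\,dK_f-\frac1\gamma\,\beta,\qquad K_f=\theta_f+\frac{\chi_f}{\gamma},\qquad \beta=\sum_fE_{ij}\cdot\rho(U_f).\tag{6}$$

This equals $-\gamma^{-1}\sum_fE_{ij}\cdot\rho(m_f)$ with $m_f=R_n(\gamma K_f)U_f$. It is the potential of LQG, with $m_f$ the Ashtekar–Barbero holonomy, as in [1, 7].

The averaged edge simplicity constraint of [1] fixes $\chi_f=-\frac13\sum_{e\subset f}\psi_{f,e}$. This function on $Q$ vanishes when shapes match. What remains is a phase space of dimension $3N_f$, parametrized by $Q$ and the $K_f$.

The one-form $\beta$ is a complicated function of the area vectors, because $U_f$ involves the relative orientation of two tetrahedra. After summation over the triangulation, however, only the intrinsic metrics of the triangles remain. Let $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

**Result 1.** *On all of $Q$,*

$$\beta=\frac18\sum_f\operatorname{tr}\!\big[\varepsilon\,(\tilde q_f-q_f)\,h_f^{-1}dh_f\big].\tag{7}$$

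*Consequently,*

$$\Theta+d\sum_fA_fK_f=\sum_f\operatorname{tr}(\pi_f\,dh_f),\qquad \pi_f=\frac{A_fK_f}{2}\,h_f^{-1}+\frac1{8\gamma}\,\varepsilon\,(q_f-\tilde q_f)\,h_f^{-1},\tag{8}$$

*where $\pi_f$ is symmetric. The pair $(h_f,\pi_f)$ determines $(q_f,\tilde q_f,K_f)$.*

The proof is in Appendix B. Equation (8) has the form of the ADM potential. The trace $\operatorname{tr}(\pi_fh_f)=A_fK_f$ carries the extrinsic curvature, and the trace-free part gives the mismatch:

$$q_f-\tilde q_f=8\gamma\,\varepsilon^{-1}(\pi_fh_f)^{\text{trace-free}}.\tag{9}$$

The variables $(h_f,\pi_f)$ are redundant, since the four triangles of a tetrahedron must fit together. Equation (8) expresses $d\Theta$ as the pull-back of their canonical two-form.

### 4.3 Stage 4: Regge geometries

Let $\mathcal L$ be the set of edge lengths $l=(l_e)$ for which every tetrahedron is non-degenerate. Let $a_f(l)$ be the areas, and set $J_{fe}=\partial a_f/\partial l_e$. By Section 3.1, the surface $\mathcal C$ on which all constraints hold is parametrized by $(l,\theta)$. On it $q_f=\tilde q_f$ and $\chi_f=0$, so Result 1 gives the following.

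**Result 2.** *On every triangulation, in both signatures, and at every point of $\mathcal C$,*

$$\Theta\big|_{\mathcal C}=-\sum_fa_f(l)\,d\theta_f .\tag{10}$$

*Thus $d\Theta|_{\mathcal C}=\sum_fd\theta_f\wedge da_f$ is independent of $\gamma$ and has rank $2\operatorname{rank}J$.*

**Remark:** The vanishing of the Holst term is more general than our setting. Appendix B.1 proves it for any polyhedral decomposition, with cells of any causal type, whenever the holonomies transport edge vectors to edge vectors.

To identify the quotient we need the rank of $J$. Let $\mathcal L_{\rm reg}\subset\mathcal L$ be the set on which it equals $N_e$.

**Result 3.** *For every $\Delta$, the complement of $\mathcal L_{\rm reg}$ lies in a proper algebraic subset of the squared lengths. If $N_v\ge6$, then $J$ still has generic rank $N_e$ after any one row is deleted. In particular, $N_f>N_e$ in that case.*

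The proof is in Appendix C. The closest result known to us is the generic area rigidity of 3-manifolds realized in $\mathbb R^4$ [16]. Result 3 allows all variations of the lengths, including those that leave flat space.

**Remark:** The exceptional set cannot be ignored. Suppose the vertices can be 4-coloured, as in any barycentric subdivision. Each edge determines one of the three splittings of the colours into two pairs. Vary its length by $\lambda_1$, $\lambda_2$ or $\lambda_3$ accordingly, with $\lambda_1+\lambda_2+\lambda_3=0$. At the equilateral point this preserves all areas to first order. There the rank of $d\Theta|_{\mathcal C}$ is less than $2N_e$.

#### 4.3.1 Case 1: The 4-simplex boundary

Here $N_e=N_f=10$, so the areas are local coordinates on $\mathcal L_{\rm reg}$. Equation (10) is already in Darboux form:

$$\{A_f,A_{f'}\}=0,\qquad\{A_f,\theta_{f'}\}=\delta_{ff'},\qquad\{\theta_f,\theta_{f'}\}=0.\tag{11}$$

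The last relation, computed in [1] at the equilateral point, holds on all of $\mathcal L_{\rm reg}$.

#### 4.3.2 Case 2: Arbitrary triangulations

Treat $\theta$ as real-valued, which is always possible locally, and define the Regge momenta [5]

$$p_e=\sum_f\frac{\partial a_f}{\partial l_e}\,\theta_f.\tag{12}$$

Then (10) becomes

$$\Theta\big|_{\mathcal C}+d\sum_fa_f\theta_f=\sum_ep_e\,dl_e.\tag{13}$$

Over $\mathcal L_{\rm reg}$, the map $(l,\theta)\mapsto(l,p)$ is a submersion onto $T^*\mathcal L_{\rm reg}$. By (13), the null directions of $d\Theta|_{\mathcal C}$ are exactly the tangents to its fibres. The gauge orbits are therefore

$$\theta+\ker J(l)^{\mathsf T},\qquad l\text{ fixed}.\tag{14}$$

They are generated by the $N_f-N_e$ first class relations among the areas. The other $N_f$ constraints of this stage are second class. The reduced brackets are

$$\{l_e,l_{e'}\}=0,\qquad\{l_e,p_{e'}\}=\delta_{ee'},\qquad\{p_e,p_{e'}\}=0.\tag{15}$$

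**This proves the conjecture of [1].**

**Remark:** In [1] the second class constraints are imposed first, by choosing the 3d dihedral angles to be functions of the areas. Such a choice is a local section $\Phi$ of $Q$ over area space that extends the Regge geometries. Write $\Phi^*(\beta-\sum_f\chi_f\,dA_f)=\sum_fb_f\,dA_f$. By (6), the variables $\theta_f-b_f/\gamma$ are canonically conjugate to the areas, so

$$\{\theta_f,\theta_{f'}\}=\frac1\gamma\Big(\frac{\partial b_f}{\partial A_{f'}}-\frac{\partial b_{f'}}{\partial A_f}\Big).\tag{16}$$

By (7), every $b_f$ vanishes on the Regge locus. Hence (16) vanishes there when contracted with two vectors tangent to that locus, and only this contraction enters $\{p_e,p_{e'}\}$. Its other components involve the arbitrary extension $\Phi$.

### 4.4 The global quotient

The local analysis does not see the range of $\theta$, which depends on the holonomy group:

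| Phase space | Range of $\theta$ on $\mathcal C$ |
|---|---|
| Lorentzian holonomies | $\mathbb R^{N_f}$ |
| Riemannian holonomies | $\mathbb R^{N_f}/2\pi\mathbb Z^{N_f}$ |
| LQG, where only $m_f$ is retained and $\theta:=K$ | $\mathbb R^{N_f}/\Lambda$ |

In the last row, $\Lambda=(2\pi/\gamma)\mathbb Z^{N_f}$ for $\mathrm{SO}(3)$ holonomies, and $\Lambda$ is a sublattice of finite index for $\mathrm{SU}(2)$. We call the last two rows the compact cases.

**Result 4.** *Consider the part of $\mathcal C$ over $\mathcal L_{\rm reg}$.*

*(a) For Lorentzian holonomies, its quotient by the gauge orbits is globally $T^*\mathcal L_{\rm reg}$, with the canonical symplectic form.*

*(b) In the compact cases with $N_v=5$, it is already symplectic.*

*(c) In the compact cases with $N_v\ge6$, for almost every $l$, every gauge orbit over $l$ is dense in the whole torus of angles. The quotient is not Hausdorff, and every continuous gauge-invariant function depends on $l$ alone.*

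Part (a) follows from (13) and (14), since the fibres of $(l,\theta)\mapsto(l,p)$ are connected affine spaces. Part (b) is Case 1. Part (c) is proved in Appendix D.1.

The momenta (12) change by $J(l)^{\mathsf T}\lambda$ when $\theta$ is shifted by a period $\lambda$. Part (c) shows that no redefinition can repair this. A similar loss of Dirac observables was studied for non-integrable systems in [17]. Here it is caused by kinematical constraints.

**Remark:** One can cut the LQG torus down to the cube $|\gamma\theta_f|<\pi$, although the gauge flow does not preserve this region. Its reduction is an open subset of $T^*\mathcal L_{\rm reg}$ in which the allowed range of $p$ scales as $1/|\gamma|$. Thus $\gamma$ acts as a cut-off on extrinsic curvature, as proposed in [18]. Even for $N_v=5$, the periods of $\theta$ in LQG are proportional to $1/\gamma$, so the action variables are multiples of $A_f/\gamma$. Brackets free of $\gamma$ therefore do not by themselves remove it from the spectra.

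The obstruction has a quantum counterpart. Take any of the area spectra $|\gamma|\sqrt{j(j+1)}$, $|\gamma|j$ or $|\gamma|(j+\frac12)$, with $j\in\mathbb N/2$. Let $\mathcal N(B)$ count the labellings with all $j_f\le B$ whose areas equal $a_f(l)$ for some $l\in\mathcal L$.

**Result 5.** *If $N_v\ge6$, then for every $\epsilon>0$,*

$$\mathcal N(B)=O\big(B^{N_e-1/2+\epsilon}\big).\tag{17}$$

The proof is in Appendix D.2. For comparison, consider the reduction of the region $a_f\le|\gamma|B$, $|\gamma\theta_f|<\pi$. The scaling $l\to\sqrt\lambda\,l$ at fixed $\theta$ multiplies (10) by $\lambda$, so the Liouville volume of this region scales as $B^{N_e}$. The admissible labellings are thus a vanishing fraction of the number of Planck cells. Such a deficit was argued for in [10] and observed numerically in a symmetry-reduced example. Equation (17) establishes it for every closed triangulation with $N_v\ge6$.

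## 5 Discussion

The $\gamma$-dependent part of the discrete symplectic potential is the sum (7), in which each triangle contributes in proportion to its shape mismatch. Shape matching therefore removes $\gamma$ on every triangulation. The commutativity of the Regge momenta is a kinematical identity and needs no appeal to a dynamics.

The global statement is more restrictive than the local one. The Regge phase space is a quotient of the constraint surface in the Lorentzian theory, where the dihedral variables are boosts. In the compact phase spaces, the boundary of the 4-simplex is the only triangulation whose quotient is a symplectic manifold. On all others, strong imposition of the constraints leaves no continuous momenta classically and too few spin labellings quantum mechanically. This supports either retaining the non-compact boosts or imposing the constraints weakly, as in [10, 11].

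We have assumed a closed slice and non-degenerate, consistently oriented tetrahedra. We have not constructed the quotient over the exceptional lengths, where only Result 2 applies, and we do not claim that the exponent in (17) is optimal. Whether a dynamics suppresses the mismatch (9) remains open.

## A Conventions

A potential $p\,dq$ corresponds to $\{q,p\}=1$. The dot product is bilinear, also on $\mathbb C^3$. From the definition of $\rho$,

$$\rho(MN)=\rho(M)+M\rho(N),\qquad\rho(M^{-1})=-M^{-1}\rho(M).\tag{A.1}$$

With the matching constraints, this gives $E_{ji}\cdot\rho(M_{ji})=E_{ij}\cdot\rho(M_{ij})$. Under $M_{ij}\to g_iM_{ij}g_j^{-1}$ and $E_{ij}\to g_iE_{ij}$, this quantity changes by $g_iE_{ij}\cdot\rho(g_i)+g_jE_{ji}\cdot\rho(g_j)$. These changes sum to zero by closure. The same argument shows that $\beta$ is a well-defined one-form on $Q$.

Write $R_n(\alpha)=OR_z(\alpha)O^{-1}$ locally, with $z$ fixed and $n=Oz$. Then

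$$\rho(R_n(\alpha))=n\,d\alpha+\rho(O)-R_n(\alpha)\rho(O).$$

The last two terms cancel in the product with $n$. For $E=An$, it follows that

$$E\cdot\rho\big(R_n(\alpha)U\big)=A\,d\alpha+E\cdot\rho(U).\tag{A.2}$$

## B The calculation of $\beta$ in stage 3

### B.1 A discrete Stokes identity

Consider an oriented closed polygon with vertices $x_a$ in a vector space with a non-degenerate metric. Define

$$\kappa(x)=\frac14\sum_a(x_{a+1}-x_a)\cdot(dx_a+dx_{a+1})=\frac14\sum_a(x_{a+1}-x_{a-1})\cdot dx_a.\tag{B.1}$$

For a triangle, $\kappa=\frac14(v\cdot du-u\cdot dv)$. Up to normalization, this is the potential for a pair of frame vectors used in [9]. There the frames are additional variables. Here they are the edges of the cells, which yields the first of two properties.

*(i) The sum of $\kappa$ over the oriented faces of a 3-cell is zero.* Each term in the first sum of (B.1) belongs to one edge and changes sign when that edge is reversed. Every edge occurs in two faces, with opposite orientations.

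*(ii) If $x_a=M\tilde x_a+b$, with $M$ orthogonal and $M,b$ configuration-dependent, then*

$$\kappa(x)=\kappa(\tilde x)+\frac12\sum_ax_{a+1}\cdot w\,x_a,\qquad w=dM\,M^{-1}.\tag{B.2}$$

To see this, insert $dx_a=M\,d\tilde x_a+wx_a+(db-wb)$ into the second sum of (B.1). The term independent of $a$ drops out, and the antisymmetry of $w$ gives (B.2).

The last term of (B.2) pairs the area bivector of the polygon with $w$. In four dimensions it is the contribution of that face to the Holst term of the potential. In $\mathbb R^3$ it equals $E\cdot\rho(M)$, where $E=\frac12\sum_ax_a\times x_{a+1}$.

Now sum (i) over all cells of a closed oriented complex. Each face occurs twice, with opposite orientations, so

$$\sum_f\big[\kappa(x_f)-\kappa(\tilde x_f)\big]=0.\tag{B.3}$$

If the holonomies transport edges to edges, (B.2) and (B.3) show that the Holst term vanishes. This is the discrete form of (1). It uses no assumption on the shape or causal type of the cells.

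### B.2 Mismatched triangles

Let $Y=(u,v)$, $\tilde Y=(\tilde u,\tilde v)$ and $Y'=U\tilde Y=SY$, suppressing the label $f$. Property (ii) gives $E\cdot\rho(U)=\kappa(Y')-\kappa(\tilde Y)$. Equation (B.3) holds without shape matching, so

$$\beta=\sum_f\big[\kappa(Y')-\kappa(Y)\big].\tag{B.4}$$

The pairs $Y$ and $Y'$ have the same area vector. By (ii), a common configuration-dependent rotation leaves the difference in (B.4) unchanged. We may thus place both in a fixed plane and regard them as $2\times2$ matrices of determinant $2A$, with

$$\kappa(Y)=\tfrac14\operatorname{tr}(\varepsilon\,Y^{\mathsf T}dY).$$

Put $P=S^{1/2}$, $Z=PY$ and $D=S-S^{-1}$, so that $Y=P^{-1}Z$ and $Y'=PZ$. Since $\det S=1$ and $\det Z=2A$,

$$S+S^{-1}=(\operatorname{tr}S)\,1,\qquad\operatorname{tr}D=0,\qquad P^{-1}=\varepsilon P\varepsilon^{-1},\qquad Z\varepsilon Z^{\mathsf T}=2A\,\varepsilon.\tag{B.5}$$

From $\tilde q\pm q=Z^{\mathsf T}(S\pm S^{-1})Z$ and (3), we obtain $h=Z^{\mathsf T}Z$ and

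$$\varepsilon(\tilde q-q)h^{-1}=2A\,Z^{-1}(\varepsilon D)Z^{-\mathsf T}.\tag{B.6}$$

The matrix $\varepsilon D$ is symmetric because $D$ is symmetric and trace-free. Hence (B.6) is symmetric, and so is $\pi$.

Expanding the difference in (B.4) gives

$$4\big[\kappa(Y')-\kappa(Y)\big]=2A\operatorname{tr}(\varepsilon D\,dZ\,Z^{-1})+2A\operatorname{tr}\!\big[\varepsilon\,(P\,dP-P^{-1}dP^{-1})\big].$$

The second trace vanishes by the third identity in (B.5). Only the symmetric part of $dZ\,Z^{-1}$ contributes to the first, and that part is $\frac12Z^{-\mathsf T}dh\,Z^{-1}$. Using (B.6),

$$4\big[\kappa(Y')-\kappa(Y)\big]=\tfrac12\operatorname{tr}\!\big[\varepsilon(\tilde q-q)h^{-1}dh\big].$$

This proves (7). Equation (8) follows from $dA=\frac12A\operatorname{tr}(h^{-1}dh)$.

Finally, $(h,\pi)$ gives $A$ and $K$ through $\det h$ and $\operatorname{tr}(\pi h)$. After choosing $Z$ with $Z^{\mathsf T}Z=h$, it gives $D$ through (B.6). Then $S=\frac12(D+\sqrt{D^2+4})$, $q=Z^{\mathsf T}S^{-1}Z$ and $\tilde q=Z^{\mathsf T}SZ$. This completes the proof of Result 1.

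## C The rank of the area map in stage 4

Let $s_e=l_e^2$. Heron's formula reads

$$H_f:=16a_f^2=2(s_1s_2+s_2s_3+s_3s_1)-s_1^2-s_2^2-s_3^2 .$$

The polynomial matrix $\partial H/\partial s$ differs from $J$ by invertible diagonal factors. A variation $\delta_e$ of the squared lengths preserves $H_f$ to first order exactly when

$$(s_2+s_3-s_1)\delta_1+(s_3+s_1-s_2)\delta_2+(s_1+s_2-s_3)\delta_3=0.\tag{C.1}$$

To show that a subsystem of (C.1) generically has only the zero solution, it suffices to check one value of $s$. A maximal minor is then a non-zero polynomial.

### C.1 Vertex stars

We claim that, for generic $s$, the equations for the triangles in the closed star of a vertex $o$ force $\delta=0$ on all edges of that star.

The link of $o$ is a simplicial 2-sphere. Choose a triangle $abc$ in it, and call its three edges special. Let $abx$, $bcy$ and $caz$ be the adjacent link triangles. The vertices $x,y,z$ need not be distinct, but none of them is $a$, $b$ or $c$.

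Set $s=1$ on the edges containing $o$, $s=2$ on the special edges, and $s=3/2$ on the other link edges. Write $w_p=\delta_{op}$. Equation (C.1) gives the following.

1. The triangles $oab$, $obc$, $oca$ give $w_a+w_b=w_b+w_c=w_c+w_a=0$. Hence $w_a=w_b=w_c=0$.
2. For a non-special link edge $pq$, the triangle $opq$ gives $\delta_{pq}=-3(w_p+w_q)$.
3. A link triangle $pqr$ without special edges gives $\delta_{pq}+\delta_{qr}+\delta_{rp}=0$. By step 2, $w_p+w_q+w_r=0$.
4. The triangle $abx$ gives $\delta_{ab}+2\delta_{ax}+2\delta_{bx}=0$, so $\delta_{ab}=12w_x$. Likewise, $\delta_{bc}=12w_y$ and $\delta_{ca}=12w_z$.
5. The triangle $abc$ then gives $w_x+w_y+w_z=0$.

The neighbours of $a$ in the link form a cycle $b,x_0,\dots,x_k,c$, with $x_0=x$ and $x_k=z$. Step 3, applied to $ax_rx_{r+1}$, gives $w_{x_{r+1}}=-w_{x_r}$. Thus $w_z=\pm w_x$. The same argument at $b$ gives $w_y=\pm w_x$.

Three real numbers of equal modulus sum to zero only if they all vanish. By step 5, $w_x=w_y=w_z=0$.

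The relation $w_p+w_q+w_r=0$ now holds on every link triangle, including the four that contain special edges. Starting from $abc$ and crossing one edge at a time, we find $w=0$ everywhere. Steps 2 and 4 give $\delta=0$ on the link edges, which proves the claim.

Every edge lies in some star, and there are finitely many stars. Hence $J$ has generic rank $N_e$.

### C.2 Deleting a triangle

Suppose that $\delta$ vanishes on the edges of one face of a tetrahedron and satisfies (C.1) on the other three faces. For generic $s$, it then vanishes on the whole tetrahedron. Indeed, at the equilateral point the remaining equations are $\delta_1+\delta_2=\delta_2+\delta_3=\delta_3+\delta_1=0$.

Let $N_v\ge6$, and let $\delta$ satisfy (C.1) on every triangle except possibly $f_0$. The two tetrahedra containing $f_0$ form a bipyramid $\Pi$ with five vertices. Choose a vertex $o$ outside $\Pi$. Its closed star does not contain $f_0$, so $\delta$ vanishes on that star by Appendix C.1.

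The tetrahedra outside $\Pi$ are connected to one another through their faces. To see this, take two boundary triangles of $\Pi$ sharing an edge. At least three tetrahedra surround that edge, and those in $\Pi$ form an arc of length one or two. The complementary arc joins the outer neighbours of the two triangles. Since $\partial\Pi$ is connected, any path through $\Pi$ can be rerouted outside it.

No tetrahedron outside $\Pi$ has $f_0$ as a face, so the vanishing of $\delta$ propagates to all of them. Every edge lies in at least three tetrahedra, and hence in one outside $\Pi$. Therefore $\delta=0$, which completes the proof of Result 3.

## D The global obstruction

We use a standard consequence of Kummer theory [19]. Let $g_1,\dots,g_n$ be pairwise non-proportional irreducible polynomials over $\mathbb F=\mathbb R$ or $\mathbb C$. Adjoining their square roots to $\mathbb F(s)$ gives a field extension of degree $2^n$. In particular, these square roots are linearly independent over $\mathbb F(s)$.

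This applies to the polynomials $H_f+c$ for any constant $c$. They are irreducible because $H_f$ is a quadratic form of rank three. They are non-proportional because different triangles have different sets of edges.

### D.1 Density of the orbits

Let $N_v\ge6$ and fix a non-zero vector $k\in\mathbb R^{N_f}$. We first show that $\{l\in\mathcal L:k\in\operatorname{im}J(l)\}$ has measure zero.

Choose $f_0$ with $k_{f_0}\ne0$. By Result 3, the row $dH_{f_0}$ is a linear combination of the other rows over $\mathbb R(s)$. Clearing denominators gives polynomials $c_f(s)$ with

$$\sum_fc_f\,dH_f=0,\qquad c_{f_0}\not\equiv0.$$

Since $dH_f=8\sqrt{H_f}\,da_f$, the condition $k\in\operatorname{im}J(l)$ implies

$$\sum_fk_f\,c_f(s)\sqrt{H_f(s)}=0.\tag{D.1}$$

In the variables $s$, the set $\mathcal L$ is an open convex cone, because the Gram matrix of each tetrahedron is linear in $s$. The left side of (D.1) is real analytic on this cone. It is not identically zero, by the linear independence of the square roots. Its zero set therefore has measure zero.

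Now let $\Lambda$ be any lattice of full rank in $\mathbb R^{N_f}$. By Kronecker's theorem, a subspace has dense image in $\mathbb R^{N_f}/\Lambda$ exactly when no non-zero vector of the dual lattice $\Lambda^*$ is orthogonal to it. For the subspace $\ker J(l)^{\mathsf T}$, this condition is

$$\Lambda^*\cap\operatorname{im}J(l)=\{0\}.$$

Since $\Lambda^*$ is countable, it holds for almost every $l$.

For such $l\in\mathcal L_{\rm reg}$, every orbit (14) is dense in the torus. Each has dimension $N_f-N_e<N_f$, so there are distinct orbits with the same closure, and the quotient is not Hausdorff. A continuous invariant function is constant on the torus over each such $l$. These $l$ are dense, so by continuity it is constant on every torus. This proves Result 4(c).

### D.2 Counting spin labellings

We use Pila's theorem [20]. An irreducible affine variety in $\mathbb A^n$, of dimension $m$ and degree $d$, has $O_{n,m,d,\epsilon}(B^{m-1+1/d+\epsilon})$ integer points with all coordinates bounded by $B$.

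For each of the three spectra, $4A_f^2/\gamma^2=y_f^2-c$. Here $y_f$ is the integer $2j_f$ or $2j_f+1$, and $c\in\{0,1\}$. After rescaling $s$ by $1/(2|\gamma|)$, an admissible labelling gives a point of

$$W=\{(s,y)\in\mathbb C^{N_e+N_f}:\;y_f^2=H_f(s)+c\ \text{ for all }f\}.$$

The coordinate ring of $W$ is a free $\mathbb C[s]$-module of rank $2^{N_f}$. It therefore embeds in its tensor product with $\mathbb C(s)$, which is a field by the statement above. Hence $W$ is irreducible of dimension $N_e$.

Let $V$ be the Zariski closure of the projection of $W$ to the $y$ coordinates. It is irreducible and defined over $\mathbb Q$, and $\dim V\le N_e<N_f$. It is invariant under each sign change $y_f\to-y_f$, and it contains a point with no zero coordinate.

If $V$ were an affine subspace, it would contain the lines joining that point to each of its sign changes. It would then be all of $\mathbb C^{N_f}$, contradicting its dimension. Thus $\deg V\ge2$. Admissible labellings give distinct integer points of $V$ with coordinates at most $2B+1$, and Pila's theorem yields (17).

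## References

1. B. Dittrich and J. P. Ryan, *On the role of the Barbero-Immirzi parameter in discrete quantum gravity*, Class. Quant. Grav. 30 (2013) 095015, arXiv:1209.4892.
2. B. Dittrich and J. P. Ryan, *Phase space descriptions for simplicial 4d geometries*, arXiv:0807.2806; *Simplicity in simplicial phase space*, arXiv:1006.4295.
3. L. Freidel and S. Speziale, *Twisted geometries: A geometric parametrisation of SU(2) phase space*, arXiv:1001.2748.
4. B. Dittrich and S. Speziale, *Area-angle variables for general relativity*, arXiv:0802.0864.
5. B. Dittrich and P. A. Höhn, *Canonical simplicial gravity*, arXiv:1108.1974.
6. H. M. Haggard, C. Rovelli, W. Wieland and F. Vidotto, *The spin connection of twisted geometry*, arXiv:1211.2166.
7. S. Speziale and W. M. Wieland, *The twistorial structure of loop-gravity transition amplitudes*, arXiv:1207.6348.
8. F. Anzà and S. Speziale, *A note on the secondary simplicity constraints in loop quantum gravity*, arXiv:1409.0836.
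9. L. Freidel and E. R. Livine, *Bubble networks: framed discrete geometry for quantum gravity*, arXiv:1810.09364.
10. S. K. Asante, B. Dittrich and H. M. Haggard, *Effective spin foam models for four-dimensional quantum gravity*, arXiv:2004.07013.
11. S. K. Asante, B. Dittrich and J. Padua-Argüelles, *Effective spin foam models for Lorentzian quantum gravity*, arXiv:2104.00485.
12. I. Garay, S. Rodríguez-González and R. Vera, *Area bounds and gauge fixing: alternative canonical variables for loop gravity*, arXiv:2604.06572.
13. M. Bruno, P. Donà and G. Sreeram, *Closing the loop: from EPRL-FK spinfoams to Regge dynamics*, arXiv:2609.37179.
14. S. Holst, *Barbero's Hamiltonian derived from a generalized Hilbert-Palatini action*, Phys. Rev. D 53 (1996) 5966.
15. L. Freidel and A. Perez, *Quantum gravity at the corner*, arXiv:1507.02573.
16. J. Cruickshank, B. Jackson and S. Tanigawa, *Volume rigidity of simplicial manifolds*, arXiv:2503.01647.
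17. B. Dittrich, P. A. Höhn, T. A. Koslowski and M. I. Nelson, *Chaos, Dirac observables and constraint quantization*, arXiv:1508.01947.
18. C. Charles and E. R. Livine, *Ashtekar-Barbero holonomy on the hyperboloid: Immirzi parameter as a cutoff for quantum gravity*, arXiv:1507.00851.
19. S. Lang, *Algebra*, 3rd ed., Springer (2002), Chapter VI, §8.
20. J. Pila, *Density of integral and rational points on varieties*, Astérisque 228 (1995) 183–187.
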